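# Limiting velocity in a mixing random environment without regeneration times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem on mixing environments in X. Guo's thesis (arXiv:1210.1723). The theorem says that a uniformly elliptic walk satisfying the mixing condition (G) obeys a conditional law of large numbers and has at most one nonzero velocity when $d\ge5$. Our proof constructs no regeneration process and works for $d\ge4$. We also give short proofs of the thesis's principal results on balanced environments: the invariance principle, transience and the Einstein relation.

## 1. Results and previous work

Let $d\ge2$. An environment $\omega$ assigns to each $x\in\mathbb Z^d$ a probability vector $(\omega(x,e))_{|e|\le1}$. Its law $P$, with expectation $E$, is invariant under the shifts $\theta^x$. Under $P^x_\omega$ the walk $X$ starts at $x$ and steps from $y$ to $y+e$ with probability $\omega(y,e)$. The annealed law is $\mathbb P^x=P\otimes P^x_\omega$. We omit the superscript when $x=0$. Put $A_\ell=\{X_n\cdot\ell\to+\infty\}$.

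*Uniform ellipticity* means that $\omega(x,e)\ge\kappa>0$ whenever $|e|=1$. Distances between sets are $\ell^1$ distances. Write
$$I(A,B)=C_0\sum_{x\in A,\,y\in B}e^{-\gamma|x-y|_1}.$$

**Condition (G).** There are $C_0,\gamma>0$ and an integer $r\ge1$ with the following property. For finite sets $\Delta\subset V$ with $\operatorname{dist}(\Delta,V^c)\ge r$, and for $A\subset V^c$,
$$P(\omega_\Delta\in\cdot\mid\omega_{V^c}=\eta)\le e^{I(A,\Delta)}\,P(\omega_\Delta\in\cdot\mid\omega_{V^c}=\eta')$$
for almost all pairs $\eta,\eta'$ that agree off $A$.

It suffices that this hold almost surely when $\eta,\eta'$ are sampled independently given their common part. The thesis also assumes that $P$ is $r$-Markov, which we do not need.

**Theorem A.** *Let $P$ be uniformly elliptic and satisfy (G). There are a unit vector $\ell$ and constants $v_+,v_-\ge0$ such that*
$$X_n/n\longrightarrow v_+\ell\,1_{A_\ell}-v_-\ell\,1_{A_{-\ell}}\qquad\mathbb P\text{-a.s.},$$
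*and $v_+=v_-=0$ if $\mathbb P(A_\ell\cup A_{-\ell})<1$. If $d\ge4$, then $v_+v_-=0$.*

With $d\ge5$ in place of $d\ge4$, this is Theorem 1.3 of the thesis [5] and the main theorem of [6].

**Previous work.** For i.i.d. environments, the conditional law is due to Sznitman–Zerner [15] and Zerner [16]. Uniqueness of the nonzero velocity is due to Zerner–Merkl [17] for $d=2$ and to Berger [1] for $d\ge5$.

Rassoul-Agha [14] proved the conditional law for Gibbs fields by large deviations, under a hypothesis somewhat stronger than (G).

Recent preprints of OpenAI [13] prove the directional zero–one law in $d\ge3$ for i.i.d. and finite-range dependent environments. This gives $v_+v_-=0$ in those cases. The argument uses exact independence, regeneration and entropy estimates, and does not cover (G).

The only proof under (G) that I know is Guo's. It builds approximate regeneration times, controls the memory of the regeneration slabs, and couples them to independent variables by repeated splitting.

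**What is new.** We remove that construction, using three arguments.

1. The law of large numbers needs decoupling only up to a constant factor. Birkhoff's theorem turns a positive upper speed into a positive lower speed with positive probability. Lévy's zero–one law makes this almost sure.
2. The heat kernel bound comes from changing single transverse steps at sparse cut times.
3. Averaging over the point where two opposite paths are joined gives uniqueness. Only one path needs the heat kernel bound, and $d=4$ is included. This case appears to be new under (G).

The proof occupies Sections 2–4 and uses only textbook probability. It borrows several ideas. Environment-independent steps come from Comets–Zeitouni [3], and the counting of favourable records comes from [16]. The reduction to one line is as in Goergen [4]. The use of two opposite paths comes from [17, 1, 6].

**The other results of the thesis.** Call $P$ *balanced* if $\omega(x,e)=\omega(x,-e)$, and *elliptic* if $\omega(x,e)>0$ for $|e|=1$. Put $\varepsilon(x)=\prod_i\omega(x,e_i)^{1/d}$.

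**Theorem B.** *Let $P$ be ergodic, balanced and elliptic.*

(i) *Suppose that $E\varepsilon(0)^{-d}<\infty$, or that $P$ is i.i.d. and $\max_i\omega(0,e_i)\ge\xi_0$ for a constant $\xi_0>0$. Then the quenched invariance principle holds, with a deterministic nondegenerate diagonal covariance $D$.*

(ii) *Let $d\ge3$. Suppose that $E[((1-\omega(0,0))/\varepsilon(0))^q]<\infty$ for some $q>2$, or that $P$ is i.i.d. Then the walk is almost surely transient.*

**Theorem C.** *Let $P$ be i.i.d., balanced and uniformly elliptic, and let $|\ell|=1$. The velocity $v_\lambda$ in the environment $\omega^\lambda(x,e)=(1+\lambda\ell\cdot e)\omega(x,e)$ satisfies $v_\lambda/\lambda\to D\ell$ as $\lambda\downarrow0$.*

Theorem B contains Theorems 1.4 and 1.5 of [5], which are due to Guo–Zeitouni [8] and extend work of Lawler [11]. Berger–Deuschel [2] later treated non-elliptic i.i.d. environments. Theorem C is the Einstein relation of [5, 7].

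Sections 5–6, which can be read separately, derive both theorems from one occupation inequality. They use no periodization, percolation estimate, Harnack inequality or regeneration. The finite-time estimates used in [5] as steps towards Theorem C are not needed and are not reproved.

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

## 2. Decoupling

Label every step as *free* or *ordinary*. A free step $e$, with $|e|=1$, has probability $\kappa$. An ordinary step $e$ from $x$ has probability $\omega(x,e)-\kappa1_{e\ne0}$. This leaves the law of the positions unchanged.

In Sections 2–4 paths carry their labels, and $\mathcal G_n$ is generated by the labelled path up to time $n$. Inside $I$ and $\operatorname{dist}$, a path stands for its set of sites. For a finite path $\pi$, the probability $P_\omega(\pi)$ of following it depends only on the environment on $\pi$.

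**Lemma 1.**

(a) *Let $A,B,\Delta$ be disjoint finite sets with $\operatorname{dist}(\Delta,A\cup B)\ge r$. The conditional law of $\omega_\Delta$ given $\omega_{A\cup B}$ is within a factor $e^{\pm I(A,\Delta)}$ of its conditional law given $\omega_B$.*

(b) *Let $\pi$ be a finite path from $0$. Let $S$ be a measurable set of paths from $y$ with a common length, possibly infinite. Suppose that $\operatorname{dist}(\pi,\pi')\ge r$ and $I(\pi,\pi')\le a$ for all $\pi'\in S$. Then*
$$e^{-a}\,\mathbb P(\pi)\mathbb P^y(S)\le E[P_\omega(\pi)P^y_\omega(S)]\le e^{a}\,\mathbb P(\pi)\mathbb P^y(S).$$

*Proof.* (a) Take a large box $K$. Apply (G) with $V=K\setminus(A\cup B)$, allowing disagreement on $A\cup K^c$, and average over one of the two configurations given $\omega_B$. This shows that the conditional laws given $\omega_{V^c}$ and given $\omega_B$ are within a factor $e^{\pm I(A\cup K^c,\Delta)}$. Take conditional expectations given $\omega_{A\cup B}$ and let $K\uparrow\mathbb Z^d$.

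(b) For finite length, apply (a) with $B=\emptyset$ to each $\pi'$ and sum. For infinite length, let $S_m$ be the event that the first $m$ steps satisfy the two constraints. The inequalities hold for $S'\cap S_m$ whenever $S'$ is a cylinder event. Let $m\to\infty$, and extend from cylinders $S'$ to all events by the monotone class theorem. ∎

Fix a unit vector $\ell$ and a speed $v>0$. A finite or infinite path $(y_k)$ *escapes from level $a$* if
$$y_k\cdot\ell\ge a+r+vk\quad\text{for all }k.$$
Such a path has distance at least $r$ from $H_a=\{x:x\cdot\ell\le a\}$. For $s\ge0$,
$$I\big(H_{a-s},(y_k)\big)\le C\sum_{k\ge0}e^{-\gamma(s+vk)/2}\le Ce^{-\gamma s/2}.\tag{1}$$

Call $n$ a *record* if $X_n\cdot\ell\ge X_k\cdot\ell$ for all $k\le n$. Let $S$ be a measurable set of paths from $y$, with a common length, that escape from level $0$. Lemma 1(b), (1) and stationarity give
$$\mathbb E\big[P^y_{\theta^{X_n}\omega}(S)\mid\mathcal G_n\big]\asymp\mathbb P^y(S)\quad\text{on }\{n\text{ is a record}\}.\tag{2}$$
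The constants may depend on $v$, but not on $n$, $y$ or $S$.

## 3. The conditional law of large numbers

The first lemma is deterministic.

**Lemma 2.** *Let $s_0=0$, $|s_{n+1}-s_n|\le1$ and $\limsup s_n/n>u>0$. There are $K\in\mathbb N$ and $\delta>0$ such that, for every $m$, the set of $n$ satisfying*
$$s_n=\max_{k\le n}s_k,\qquad s_{n+k}-s_n>uk-K\quad(0\le k\le m)$$
*has upper density at least $\delta$.*

*Proof.* Put $M_n=\max_{k\le n}s_k$ and $z_n=(s_n-s_{n-1},M_n-M_{n-1})\in[-1,1]\times[0,1]$. By compactness, choose $N_i\to\infty$ such that $\lim M_{N_i}/N_i>u$ and the empirical measures
$$\frac1{N_i}\sum_{n=1}^{N_i}\delta_{(z_{n+k})_{k\ge0}}$$
converge weakly. The limit $\mu$ is the law of a stationary sequence $(\alpha_k,\beta_k)_{k\ge0}$ with $E_\mu\beta_0>u$.

We have $s_n=M_n$ whenever $M_n>M_{n-1}$. Hence the identities
$$\beta_0\beta_j\sum_{k=1}^j(\alpha_k-\beta_k)=0$$
hold under the empirical measures, and by continuity under $\mu$.

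Let $\bar\alpha,\bar\beta$ be the limits of the averages given by Birkhoff's theorem. The event $\{\beta_0>0,\ \bar\beta>u\}$ has positive probability, because
$$E_\mu[\beta_0;\bar\beta>u]=E_\mu[\bar\beta;\bar\beta>u]>0.$$
On this event $\beta_j>0$ infinitely often, so the identities give $\bar\alpha=\bar\beta>u$. Thus, for some $K$,
$$\delta:=\mu(\beta_0>0,\ \alpha_1+\dots+\alpha_k>uk-K\text{ for all }k)>0.$$
Keeping only the constraints with $k\le m$ gives an open set. The portmanteau theorem finishes the proof. ∎

Write $U_\ell=\{\sup_nX_n\cdot\ell=\infty\}$ and $\Lambda_{\ell,v}=\{X_k\cdot\ell\ge vk\text{ for all }k\}$.

**Proposition 3.** *Suppose that $v>0$ and $\mathbb P(\limsup X_n\cdot\ell/n>v)>0$. Then $\mathbb P(\Lambda_{\ell,v})>0$, and $\liminf X_n\cdot\ell/n\ge v$ almost surely on $U_\ell$.*

*Proof.* Choose $u>v$ such that the hypothesis also holds for $u$. Suppose that $\mathbb P(\Lambda_{\ell,v})=0$.

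By the quenched Markov property and stationarity, for each $n$ and $x$,
$$\mathbb P\big(X_n=x,\ (X_{n+k}-x)_k\in\Lambda_{\ell,v}\big)\le\mathbb P(\Lambda_{\ell,v})=0.$$
So $X_k\cdot\ell-vk$ almost surely has no minimum. In particular, from any starting point, escape at speed $u$ for all time has probability zero.

Fix $K$, an integer $b\ge(K+r)/u$, and $m>b$. Let $J_n$ be the indicator that $n$ satisfies the conditions of Lemma 2 for $s_k=X_k\cdot\ell$. If $J_n=1$, the path from time $n+b$ to time $n+m$ escapes from level $X_n\cdot\ell$ at speed $u$. By (2),
$$\mathbb E[J_n\mid\mathcal G_n]\le C\sum_{|y|_1\le b}\mathbb P^y\big(X_{[0,m-b]}\text{ escapes from level }0\text{ at speed }u\big)=:p_{K,m},$$
and $p_{K,m}\to0$ as $m\to\infty$.

The variable $J_n$ is $\mathcal G_{n+m}$-measurable. Apply the strong law for bounded martingale differences along each residue class modulo $m$. Almost surely, for all such $K$ and $m$, the set $\{n:J_n=1\}$ has upper density at most $p_{K,m}$. This contradicts Lemma 2. Hence $\mathbb P(\Lambda_{\ell,v})>0$.

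Now let $F=\{\liminf X_n\cdot\ell/n\ge v\}$. From a record, the walk can gain height at least $r$ by a fixed number of free steps, and then follow a translate of a path in $\Lambda_{\ell,v}$. By (2), $\mathbb P(F\mid\mathcal G_n)\ge c$ at every record. On $U_\ell$ there are infinitely many records. Since $\mathbb P(F\mid\mathcal G_n)\to1_F$ by Lévy's zero–one law, $F$ holds almost surely on $U_\ell$. ∎

**Proof of Theorem A, apart from its last sentence.** Let $v_\ell$ be the essential supremum of $\limsup(X_n\cdot\ell)^+/n$. Proposition 3, with $v\uparrow v_\ell$, gives
$$(X_n\cdot\ell)^+/n\longrightarrow v_\ell1_{U_\ell}\quad\text{a.s., for each unit vector }\ell.\tag{3}$$
(This is trivial if $v_\ell=0$.) Taking $\ell=\pm e_i$ shows that $X_n/n$ converges to a random vector $V$ with finitely many values.

Let $a,a'$ be nonzero values, each taken with positive probability, that are not negative multiples of each other. The unit vectors $\ell$ with $a\cdot\ell>0$ and $a'\cdot\ell>0$ form a nonempty open set. On that set (3) gives $a\cdot\ell=v_\ell=a'\cdot\ell$, so $a=a'$. Thus $V$ lies on a deterministic line through $0$.

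If $V=0$ almost surely, take $v_+=v_-=0$. Otherwise let $\ell$ be the direction of a nonzero value, and put $v_\pm=v_{\pm\ell}$. Since $v_+>0$, (3) gives $U_\ell=A_\ell$ almost surely.

Whenever $X_n\cdot\ell\ge-k$, ellipticity gives a conditional probability at least $c(k)>0$ of later exceeding level $k$. By Lévy's law, $U_\ell$ therefore holds almost surely outside $A_{-\ell}$. Hence $\mathbb P(A_\ell\cup A_{-\ell})=1$ and $U_{-\ell}=A_{-\ell}$ almost surely. Now (3), for $\ell$ and $-\ell$, is the asserted limit. ∎

## 4. At most one nonzero velocity

Let $d\ge4$ and suppose that $v_+v_->0$. After relabelling coordinates, $V\cdot e_1$ takes both signs with positive probability. By Proposition 3 there is $v\in(0,1)$ such that both events $\Lambda_\pm=\Lambda_{\pm e_1,v}$ have positive probability.

From now on *height* means the first coordinate. Records and escape refer to the direction $e_1$ and the speed $v$. The *horizontal* steps are $\pm e_2,\dots,\pm e_d$.

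A time $n$ is a *cut* of a finite or infinite path if:

- $n$ is a record;
- the next $r+1$ steps are free, the first being horizontal and the others equal to $e_1$;
- the path from time $n+r+1$ onwards escapes from level $X_n\cdot e_1$.

Cuts are determined by the heights and labels alone. Distinct cuts use disjoint blocks of $r+1$ steps, and their heights increase strictly.

**Lemma 4.** *For some $\delta>0$, the event*
$$\Gamma=\{\text{for every }k\ge1\text{ there are at least }\delta k\text{ cuts in }[0,k)\}$$
*has positive probability.*

*Proof.* Write $X^{(n)}=(X_{n+k}-X_n)_{k\ge0}$. For any event $S\subset\{0\text{ is a cut}\}$, summing (2) over the horizontal step gives
$$\mathbb P(n\text{ is a record},\ X^{(n)}\in S)\asymp\mathbb P(n\text{ is a record})\,\mathbb P(S).\tag{4}$$
We have $\mathbb P(0\text{ is a cut})=(2d-2)\kappa^{r+1}\mathbb P(\Lambda_+)>0$. On $\Lambda_+$ there are at least $vN$ records in $[0,N)$. By (4), for some $\delta>0$, the expected number of cuts in $[0,N)$ is at least $2\delta N$ for every $N$.

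Define $\Gamma_m$ like $\Gamma$, but with $k\le m$. Call $n$ *rich* if $[n,n+k)$ contains at least $\delta k$ cuts for each $1\le k\le m$. A rich time is a record with $X^{(n)}\in\Gamma_m$. So (4) gives $\mathbb P(n\text{ is rich})\le C\mathbb P(\Gamma_m)$.

Cover $[0,N)$ by consecutive intervals from left to right, as in the usual proof of the maximal ergodic inequality. At a rich time use a singleton. At any other time use an interval of some length $k\le m$ containing fewer than $\delta k$ cuts. This gives
$$\#\{\text{cuts in }[0,N)\}\le\#\{\text{rich times in }[0,N)\}+\delta(N+m).$$
Take expectations, divide by $N$ and let $N\to\infty$. We get $\mathbb P(\Gamma_m)\ge\delta/C$ for every $m$, and $\Gamma_m\downarrow\Gamma$. ∎

**Lemma 5.** *Let $p_j(a)=\mathbb P(X_j\cdot e_1=a)$. For all $j$ and $x$,*
$$\mathbb P(\Gamma,\ X_j=x)\le C(j+1)^{-6/5}\,p_j(x\cdot e_1).$$

*Proof.* We may assume that $j$ is large. On $\Gamma$, the path $X_{[0,j]}$ has at least $\delta(j-r)$ cuts. Put $m=\lfloor(\delta(j-r))^{4/5}\rfloor$.

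In each path of length $j$ with at least $m^{5/4}$ cuts, select the cuts numbered $\lfloor k^{5/4}\rfloor$, for $1\le k\le m$. Let $a_k$ be their heights and $\xi_k$ their horizontal steps. Then
$$a_k-a_{k-1}\ge k^{1/4}-1\qquad(k\ge2).$$

Changing $\xi=(\xi_1,\dots,\xi_m)$, while keeping all other steps, changes no height or label, and hence no cut. So these paths split into classes parametrized by $\xi$. Within a class the final height is fixed, and the endpoint is a fixed vector plus $\sum_k\xi_k$. Since $m^{-3/2}\le Cj^{-6/5}$, it suffices to prove that
$$\mathbb P\Big(\sum_k\xi_k=y\ \Big|\ \text{the class}\Big)\le Cm^{-3/2}\quad\text{for all }y.\tag{5}$$

Fix a class. Deleting the $m$ selected blocks of free steps leaves pieces numbered $0,\dots,m$. For a fixed $\xi$, let $W_k$ be the environment on the sites of piece $k$, seen from its first site. The quenched probability of the path is $F(W_0,\dots,W_m)$, where $F\ge0$ does not depend on $\xi$.

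By stationarity, the law $\mu_k$ of $W_k$ under $P$ does not depend on $\xi$. The joint law of $(W_{k-1},W_k)$ depends on $\xi$ only through $\xi_k$.

Piece $k$ escapes from level $a_k$. All earlier pieces lie in $H_{a_k}$, and pieces $0,\dots,k-2$ lie in $H_{a_{k-1}}$. Lemma 1(a) and (1) therefore give two facts.

- The law of $(W_{k-1},W_k)$ has a density $\rho_k(\xi_k;w_{k-1},w_k)\in[c,C]$ with respect to $\mu_{k-1}\otimes\mu_k$.
- The law of $W_k$ given $W_0,\dots,W_{k-1}$ is within a factor $\exp(\pm Ce^{-\gamma k^{1/4}/2})$ of its law given $W_{k-1}$.

The product of these last factors converges. Hence, uniformly in $m$ and in the class,
$$\mathbb P(\text{the path with parameter }\xi)\asymp\int F(w)\prod_{k=1}^m\rho_k(\xi_k;w_{k-1},w_k)\prod_{k=0}^m\mu_k(dw_k).\tag{6}$$

Fix $w$ and normalize $\prod_k\rho_k$ to a probability measure in $\xi$. Under it the $\xi_k$ are independent, and each takes every horizontal value with probability bounded below. So each $\xi_k$ can be sampled by using the uniform law with a fixed probability $c>0$, and another law otherwise.

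Given that $b$ of the steps use the uniform law, the bound for simple random walk on $\mathbb Z^{d-1}$ shows that every atom of the sum is at most $C(b+1)^{-(d-1)/2}$. Here $b$ is binomial with parameters $m$ and $c$, so $b\ge cm/2$ except with exponentially small probability. As $d\ge4$,
$$\sum_{\xi:\ \sum_k\xi_k=y}\ \prod_k\rho_k\le Cm^{-3/2}\sum_\xi\prod_k\rho_k .$$
Integrating against $F\prod_k\mu_k$ and using (6) proves (5). ∎

**End of the proof of Theorem A.** Fix $N,R\in\mathbb N$. Take four independent objects:

- a path $Y$ with law $\mathbb P(\cdot\mid\Lambda_-)$;
- a path $Z$ with law $\mathbb P(\cdot\mid\Gamma)$;
- an integer $n$, uniform on $\{N+1,\dots,2N\}$;
- a vector $z$, uniform on $\{e_2,2e_2,\dots,Re_2\}$.

Write $\mathbf P$ and $\mathbf E$ for their joint law and expectation. Let $T_k$ be the first time at which $Y$ has height $-k$. Then $T_{2N}\le CN$. Set
$$\mathcal I=I\big(Y_{[0,T_n]},\ Y_{T_n}+z+Z\big).$$

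Using either Lemma 5 or the average over $z$, we get
$$\mathbf P(z+Z_j=x)\le Cq_j\,p_j(x\cdot e_1),\qquad q_j=\min\{R^{-1},(j+1)^{-6/5}\}.$$
Since $Y_{T_k}$ has height $-k$, it follows that
$$\mathbf E[\mathcal I\mid Y]\le C\sum_{u\in\mathbb Z^d}e^{-\gamma|u|_1}\sum_{j\ge0}q_j\sum_{i\le T_{2N}}\frac1N\sum_{k=N+1}^{2N}p_j\big((Y_i+u)\cdot e_1+k\big)\le C\sum_{j\ge0}q_j .$$
The last step uses that the sum over $k$ is at most $1$.

The bound is uniform in $N$ and tends to $0$ as $R\to\infty$. Put $a=C_0e^{-\gamma r}$, and fix $R$ so that $\mathbf P(\mathcal I\le a)\ge1/2$ for every $N$. For each $N$, choose deterministic values of $n$ and $z$ for which this probability is still at least $1/2$. Note that $I(A,B)\le a$ forces $\operatorname{dist}(A,B)\ge r$.

Let $\pi$ range over the finite paths from $0$ that end at their first visit to height $-n$, and let $\pi_*$ be the endpoint. Let $S_\pi$ be the set of paths $\pi'$ from $\pi_*+z$ that are translates of paths in $\Gamma$ and satisfy $I(\pi,\pi')\le a$. We have shown that
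$$\sum_\pi\mathbb P(\pi)\,\mathbb P^{\pi_*+z}(S_\pi)\ge\tfrac12\mathbb P(\Lambda_-)\mathbb P(\Gamma).$$

A single walk can follow $\pi$, take at most $R$ free steps to $\pi_*+z$, and then follow a path in $S_\pi$. These events are disjoint for different $\pi$, and $\Gamma\subset A_{e_1}$. By Lemma 1(b),
$$\mathbb P\big(A_{e_1},\ \inf_kX_k\cdot e_1\le-N\big)\ge\tfrac12\kappa^Re^{-a}\,\mathbb P(\Lambda_-)\mathbb P(\Gamma)\quad\text{for every }N.$$
The events on the left decrease to the empty set. This contradiction proves Theorem A. ∎

## 5. Balanced environments: proof of Theorem B

Now $P$ is balanced and elliptic, so $X$ is a martingale. Let $\tau_R=\inf\{n:|X_n-X_0|\ge R\}$. The process $|X_n-X_0|^2-n$ is a supermartingale, and it is a martingale if the walk never stays put.

Call a stationary field $w(x)\ge1$ *admissible* if, for all $x$, all $R\ge1$ and all $f\ge0$,
$$E^x_\omega\sum_{k<\tau_R}f(X_k)\le CR\,\|wf\|_d .\tag{7}$$
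Here $C$ is deterministic and $\|\cdot\|_d$ is the norm of $\ell^d(\mathbb Z^d)$.

**Lemma 6.** *The field $1/\varepsilon$ is admissible. If $P$ is i.i.d. and $\max_i\omega(0,e_i)\ge\xi_0>0$, there is an admissible $w$ with $Ew(0)^d<\infty$.*

*Proof.* The first assertion is the discrete Alexandrov–Bakelman–Pucci estimate [11, 10], whose proof we recall. Let $B=\{y:|y-x|<R\}$. Let $u(y)$ be the expected sum of $f$ along the walk from $y$ before it leaves $B$. Put $d_i(y)=2u(y)-u(y+e_i)-u(y-e_i)$. Then $u=0$ off $B$, and $\sum_i\omega(y,e_i)d_i(y)=f(y)$ on $B$.

If $s\in\mathbb R^d$ and $|s|<u(x)/(R+1)$, the maximum of $u(y)-s\cdot(y-x)$ over $B$ and its neighbours is attained at some $y\in B$. At that point
$$u(y+e_i)-u(y)\le s_i\le u(y)-u(y-e_i).$$
So $s$ lies in a box, determined by $y$, with sides $d_i(y)\ge0$. By the arithmetic–geometric mean inequality, its volume is at most $(f(y)/\varepsilon(y))^d$. These boxes cover the ball of radius $u(x)/(R+1)$, and comparing volumes gives (7).

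For the second assertion, fix $\varepsilon_0>0$ so small that $p=P(\varepsilon(0)<\varepsilon_0)<(\xi_0/2)^d$. Starting from $y$, repeatedly take the first of the steps $e_1,\dots,e_d$ that has probability at least $\xi_0$ at the current site. Stop at the first site $\phi(y)$ where $\varepsilon\ge\varepsilon_0$, after $l(y)$ steps. The route never revisits a site, so $P(l(y)\ge k)=p^k$. Thus $w=(2/\xi_0)^l$ has a finite $d$-th moment.

Let $f_k(z)$ be the sum of $f(y)$ over the at most $(k+1)^d$ sites with $l(y)=k$ and $\phi(y)=z$. A visit to such a site before $\tau_R$ is followed $k$ steps later, with probability at least $\xi_0^k$, by a visit to $z$ before $\tau_{R+k}$. By the first assertion,
$$E^x_\omega\sum_{j<\tau_R}(f1_{l=k})(X_j)\le\xi_0^{-k}\,C(R+k)\,\varepsilon_0^{-1}\|f_k\|_d\le CR\,(k+1)^{d+1}2^{-k}\|wf\|_d .$$
Summing over $k$ gives (7). ∎

**Proof of Theorem B(i).** By Lemma 6 there is an admissible $w$ with $Ew(0)^d<\infty$. Define probability measures on the compact space of environments by
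$$Q_R(g)=\frac1{\mathbb E\tau_R}\,\mathbb E\sum_{k<\tau_R}g(\theta^{X_k}\omega).$$
For $g\ge0$, apply (7) to $f(y)=g(\theta^y\omega)1_{|y|<R}$. By Jensen's inequality, the expected sum is at most $CR^2\|w(0)g\|_{L^d(P)}$. In particular $\mathbb E\tau_R<\infty$. Since $\mathbb E\tau_R\ge R^2$,
$$Q_R(g)\le C\|w(0)g\|_{L^d(P)}.$$

Let $Q$ be a subsequential weak limit as $R\to\infty$. It satisfies the same bound for continuous $g\ge0$, and so for indicators of closed sets. Hence $Q\ll P$.

The transition operator $\Pi$ of the chain $\theta^{X_n}\omega$ preserves continuity, and $|Q_R(\Pi g-g)|\le2\|g\|_\infty/R^2$. So $Q$ is invariant.

The rest is Kozlov's argument [9]. By ellipticity, a set of environments that the chain almost surely cannot leave is shift invariant modulo $P$-null sets, and so is $P$-trivial. Applied to $\{dQ/dP>0\}$, this gives $Q\sim P$. It then shows that the chain is ergodic under $Q$. By Birkhoff's theorem,
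$$\frac1n\sum_{k<n}\operatorname{diag}\big(2\omega(X_k,e_i)\big)\longrightarrow D:=\operatorname{diag}\big(2E_Q\,\omega(0,e_i)\big)\quad\mathbb P\text{-a.s.}\tag{8}$$
The matrix $D$ is nondegenerate. The sum is the predictable covariance of $X$, so the martingale functional central limit theorem applies for almost every $\omega$. ∎

**Proof of Theorem B(ii).** Observe the walk only when it moves. This does not affect transience. It replaces $\varepsilon(x)$ by $\varepsilon(x)/(1-\omega(x,0))$ and ensures that $\max_i\omega(x,e_i)\ge1/(2d)$. Under either hypothesis, Lemma 6 gives an admissible $w$ with $Ew(0)^q<\infty$ for some $q\in(2,d]$.

Fix $R\ge1$. Let $u(x)$ be the quenched probability, starting from $x$, of hitting $0$ before leaving $\{|y|<2R\}$. Put $M=\sum_xu(x)w(x)^q\ge1$. By stationarity, as in [8],
$$EM\le E\Big[w(0)^q\sum_xP_\omega(\text{hit }-x\text{ before }\tau_{4R})\Big]\le E\big[w(0)^qE_\omega\tau_{4R}\big]\le CR^2 .$$

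We bound $u$ by a classical growth iteration. Suppose that $x\ne0$ and $t=u(x)>0$. Let $\sigma$ be the exit time from $S=\{y\ne0:u(y)>t/2\}$. We have $\|w1_S\|_d\le\|w1_S\|_q\le(2M/t)^{1/q}$. So, by (7),
$$\rho^2P^x_\omega(\tau_\rho\le\sigma)\le E^x_\omega[\sigma\wedge\tau_\rho]\le C\rho\,(M/t)^{1/q}\qquad(\rho\ge1).$$
Take $\rho=C_1(M/t)^{1/q}$, with $C_1\ge1$ large enough that $P^x_\omega(\tau_\rho\le\sigma)\le1/4$.

There is then a site $x'$ with $|x'-x|\le2\rho$ such that $x'=0$ or $u(x')\ge2t$. Otherwise, since $u$ is harmonic on $S$, stopping at $\sigma\wedge\tau_\rho$ would give $t\le\frac34\cdot\frac t2+\frac14\cdot2t<t$.

Repeat the argument from $x'$. Since $u\le1$, we eventually reach $0$, and the distances travelled are bounded by a geometric series. Hence $|x|\le C(M/t)^{1/q}$, that is, $u(x)\le CM|x|^{-q}$. Therefore
$$\mathbb P\big(X\text{ visits }0\text{ during }[\tau_R,\tau_{2R})\big)=\mathbb E\,u(X_{\tau_R})\le CR^{2-q}.$$
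This is summable over $R=2^k$, so the Borel–Cantelli lemma gives transience. ∎

## 6. The Einstein relation: proof of Theorem C

Let $\mathbb P_\lambda$ be the annealed law in $\omega^\lambda$, for $0<\lambda<1$. The drift at $x$ is $\lambda b(x)$, where $b(x)=(2\omega(x,e_i)\ell_i)_i$. We have $|b|\le1$ and $b\cdot\ell\ge2\kappa$. So the limit in Theorem A almost surely has positive projection on $\ell$, and is therefore a constant $v_\lambda$. By bounded convergence,
$$\frac{v_\lambda}\lambda=\lim_n\frac1n\sum_{k<n}\mathbb E_\lambda b(X_k).$$
For a bounded field $g$, write $\langle g\rangle_\lambda=\limsup_n n^{-1}\sum_{k<n}\mathbb E_\lambda g(X_k)$.

Fix $K\ge1$. By (8) we can fix $m$ such that
$$f(x)=\Big|\frac1m\sum_{k<m}E^x_\omega b(X_k)-D\ell\Big|\le2$$
satisfies $Ef(0)^d\le K^{-4d}$. The laws of $m$ steps in $\omega$ and in $\omega^\lambda$ differ by at most $m\lambda$ in total variation. The Markov property then gives
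$$|v_\lambda/\lambda-D\ell|\le2m\lambda+\langle f\rangle_\lambda.\tag{9}$$

Put $L=\lceil1/\lambda\rceil$, $A=L^{-2}\sum_{k<L^2}f(X_k)$ and $F(x)=E^x_{\omega^\lambda}A\le2$. By the Markov property, $\langle f\rangle_\lambda=\langle F\rangle_\lambda$. Call $x$ *good* if the average of $f^d$ over $\{y:|y-x|<KL\}$ is at most $2K^{-4d}$, and *bad* otherwise.

**Good sites.** If $x$ is good, (7) with $w=1/\kappa$ gives
$$E^x_\omega A\le2P^x_\omega(\tau_{KL}<L^2)+CL^{-2}(KL)^2K^{-4}\le CK^{-2}.$$
We change measure as in Lebowitz–Rost [12]. Over $L^2$ steps, the density of $P^x_{\omega^\lambda}$ with respect to $P^x_\omega$ is $\prod_k(1+\lambda\ell\cdot(X_{k+1}-X_k))$. The steps are centred, so its second moment is at most $(1+\lambda^2)^{L^2}\le e^4$. By Cauchy–Schwarz, $F(x)\le C/K$, with $C$ independent of $K$, $m$ and $\lambda$.

**Bad sites.** Here constants may depend on $K$ and $m$. The values of $f$ on each residue class modulo $2m+1$ are independent. Hoeffding's inequality, applied in each class, gives $P(x\text{ is bad})\le Ce^{-cL^d}$.

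This event depends only on the environment in the ball $B_x$ of radius $KL+m$ about $x$. The quenched probability of hitting $B_x$ before time $n$ depends only on the environment outside $B_x$. So the two are independent.

Choose $i$ with $\ell_i\ne0$. Observed when it moves, the $i$-th coordinate is a simple walk with step probabilities $(1\pm\lambda\ell_i)/2$. So from any site, the quenched probability of never returning is at least $\kappa\lambda|\ell_i|$. A site that is hit therefore receives at most $CL$ visits in quenched expectation.

A path of length $n$ meets at most $CnL^d$ of the balls $B_x$. Combining these facts,
$$\sum_{k<n}\mathbb P_\lambda(X_k\text{ is bad})\le CL\sum_x\mathbb P_\lambda(\text{hit }B_x\text{ before time }n)\,P(x\text{ is bad})\le CnL^{d+1}e^{-cL^d}.$$

Thus bad sites contribute $o(1)$ to $\langle F\rangle_\lambda$ as $\lambda\downarrow0$. By (9) and the bound for good sites,
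$$\limsup_{\lambda\downarrow0}|v_\lambda/\lambda-D\ell|\le C/K,$$
with $C$ independent of $K$. Let $K\to\infty$. ∎
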